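\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
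\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Torsion on abelian varieties:\\ the optimal exponent with a polynomial constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrulefill

\medskip
\noindent\textbf{Abstract:}
For an abelian variety $A$ over a number field $K$, we bound the torsion of $A(L)$ with the best possible exponent of $[L:K]$. The constant is polynomial in $[K:\Q]$, in the Faltings height of $A$, and in the norms of two primes with regular Frobenius. No hypothesis is made on $A$. For a class of varieties containing all products of elliptic curves, the two primes are not needed. The proof rests on a quantitative open image theorem valid at all levels, which also yields the optimal exponent over $K^{\ab}$.

\noindent\hrulefill

\section{Introduction and results}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$, with stable Faltings height $h(A)$. The group $A(L)_\tors$ is finite for every finite extension $L/K$, and there are two kinds of bounds for its growth with $L$. The first comes from transcendence theory and goes back to Masser. We quote its explicit form as it is recalled in \cite{LLZ}.

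\begin{theo}[Masser, Gaudron--R\'emond]\label{masser}
With $D=[L:\Q]$, one has
\[|A(L)_\tors|\leq(6g)^{8g}D^g\max(1,h(A),\log D)^g.\]
\end{theo}

This bound is polynomial in the height, but the exponent $g$ is usually far too large. The second kind of bound has the right exponent.

\begin{defi}
Let $\gamma(A)$ be the infimum of the $x>0$ such that $|A(L)_\tors|/[L:K]^x$ is bounded as $L$ varies. If $A$ is geometrically isogenous to $\prod A_i^{n_i}$, with the $A_i$ simple and pairwise non-isogenous, put
\[\alpha(A)=\max_{I\neq\emptyset}\frac{2\sum_{i\in I}n_i\dim A_i}{\dim\MT(\prod_{i\in I}A_i)},\]
where $\MT$ denotes the Mumford--Tate group.
\end{defi}

Hindry and Ratazzi \cite{HR1} proved that $\gamma(A)=\alpha(A)$ for products of elliptic curves. Further cases were treated in \cite{HR2,HR3,CF}. Le Fourn, Lombardo and Zywina \cite{LLZ} then expressed $\gamma(A)$ through the $\ell$-adic monodromy groups, and proved that $\gamma(A)=\alpha(A)$ whenever $A$ satisfies the Mumford--Tate conjecture. These works give no control of the constant as a function of $A$. One would like to have both features at once.

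\begin{quest}\label{question}
Is $|A(L)_\tors|/[L:K]^{\gamma(A)+\varepsilon}$ bounded by a polynomial in $h(A)$ and $[K:\Q]$ that depends only on $g$ and $\varepsilon$?
\end{quest}

We obtain such a bound for every $A$, with one more parameter.

\begin{defi}
For a prime $\fq$ of good reduction, with Frobenius eigenvalues $\xi_1,\dots,\xi_{2g}$, let $\nu(\fq)$ be the number of classes of the $\xi_i/\xi_j$ modulo roots of unity. Call $\fq$ \emph{regular} if $\nu(\fq)$ is maximal. Let $Q(A/K)$ be the least $x$ such that there are two regular primes of norm at most $x$ with distinct residue characteristics. Put
\[M_0=\max(2,[K:\Q],h(A)),\qquad M=\max(M_0,Q(A/K)).\]
\end{defi}

The parameter $Q(A/K)$ is easily bounded (see Section \ref{secQ}).

\begin{prop}\label{propQ}
Let $\mathcal N$ be the product of the norms of the primes of bad reduction. There is a constant $C$, depending only on $g$ and $K$, such that $Q(A/K)\leq(2\mathcal N)^C$. Under the generalized Riemann hypothesis, $Q(A/K)\leq C(\log2\mathcal N)^2$.
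\end{prop}

Here is our main result. We write $\omega(N)$ for the number of prime factors of $N$.

\begin{theo}\label{main}
There are constants $c$ and $\kappa$, depending only on $g$, such that every finite subgroup $H\subset A(\overline K)$ satisfies
\[|H|\leq M^\kappa\,c^{\,\omega(|H|)}\,[K(H):K]^{\gamma(A)}.\]
Consequently, for every $\varepsilon>0$ and every finite extension $L/K$,
\[|A(L)_\tors|\leq c(g,\varepsilon)\,M^{2\kappa}\,[L:K]^{\gamma(A)+\varepsilon}.\]
\end{theo}

Over a fixed $K$, the constant is therefore unconditionally polynomial in $h(A)$ and $\mathcal N$. The essential step is a lower bound for the degrees of division fields, of which we state the simplest case. Let $G_\ell$ be the Zariski closure of the image of Galois in $\GL(V_\ell A)$.

\begin{theo}\label{division}
There are constants $c$ and $\kappa$, depending only on $g$, such that for every $N\geq1$,
\[[K(A[N]):K]\geq M^{-\kappa}c^{-\omega(N)}\prod_{\ell\mid N}\ell^{\,v_\ell(N)\dim G_\ell}.\]
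\end{theo}

The method also applies over the maximal abelian extension $K^\ab$. Suppose that $A_{\overline K}$ has no factor of CM type. Let $\gamma^\ab(A)$ be the maximum of $\dim W/\dim(G_\ell^{0,\der}|_W)$, over all primes $\ell$ and all non-zero $G_\ell^0$-submodules $W\subset V_\ell A$. For a product $\prod E_i^{n_i}$ of pairwise non-isogenous elliptic curves without CM, it equals $\frac23\max n_i$.

\begin{theo}\label{relative}
If $A_{\overline K}$ has no factor of CM type, then every finite extension $L/K^\ab$ satisfies
\[|A(L)_\tors|\leq c(g,\varepsilon)\,M^{\kappa(g)}\,[L:K^\ab]^{\gamma^\ab(A)+\varepsilon}.\]
The exponent $\gamma^\ab(A)$ is optimal when the groups $G_\ell$ are connected.
\end{theo}

Finally, we answer Question \ref{question} completely in a class that contains the varieties of \cite{HR1}. Say that $A$ has \emph{property $(*)$} if every simple factor $B$ of $A_{\overline K}$ is of one of the following kinds: $B$ is of CM type; $\End(B)\otimes\Q$ is a totally real field of degree $\dim B$; or $\End(B)\otimes\Q$ is a totally indefinite quaternion algebra over a totally real field of degree $\frac12\dim B$.

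\begin{theo}\label{star}
If $A$ has property $(*)$, the three preceding theorems hold with $M_0$ in place of $M$. In particular, for such an $A$, and so for any product of elliptic curves,
\[|A(L)_\tors|\leq c(g,\varepsilon)\max(2,[K:\Q],h(A))^{\kappa(g)}\,[L:K]^{\alpha(A)+\varepsilon}.\]
\end{theo}

\begin{rem}
We have not been able to remove $Q(A/K)$ for a general $A$. Nor do we prove that $\gamma(A)=\alpha(A)$ for all $A$, which is equivalent to the Mumford--Tate conjecture \cite{LLZ}. The factor $c^{\,\omega(|H|)}$ in Theorem \ref{main} cannot be replaced by a constant, already for one elliptic curve \cite{Br}.
\end{rem}

The closest predecessor of Theorem \ref{division} is due to Zywina \cite{Zy}. Building on Serre \cite{Se2} and Wintenberger \cite{Wi}, he bounds the index of the $\ell$-adic image when $\ell$ exceeds a polynomial in $[K:\Q]$, $h(A)$ and the norm of a suitable prime. The use of such a prime, and of isogeny estimates over extensions of bounded degree, comes from there. For our purpose we must also bound the index at the remaining primes, the product of these indices, and the entanglement between different primes. Lombardo did this, with explicit constants, for products of elliptic curves without CM by means of Lie lattices \cite{Lo1}, and for varieties of CM type by class field theory \cite{Lo2}. We use both of these tools.

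Section \ref{secrap} collects the results we rely on. Section \ref{secred} reduces the problem to subgroups cut out by the centre of the endomorphism ring. Section \ref{seclie} contains the main local statement: a Lie lattice that generates a large order and is stable under a regular Frobenius is itself large. In Section \ref{secext} we bound separately the abelian and the semisimple parts of a division field. The theorems are deduced in Section \ref{secproof}.

\section{Reminders on monodromy groups and isogeny estimates}\label{secrap}

\noindent\textbf{Convention.} \emph{We put $n=2g$. The letters $c$ and $\kappa$ denote positive integers that depend only on $g$ and may change from line to line. A number is \emph{controlled} if its absolute value is at most $M^\kappa$.}

\medskip
Let $T_\ell\subset V_\ell$ be the Tate modules of $A$ and $\rho_\ell$ the Galois representation on $T_\ell$. Let $\Gamma_\ell$ be its image, and $\Gamma\subset\prod_\ell\Gamma_\ell$ the image of $\prod_\ell\rho_\ell$. Discriminants of orders acting on $V_\ell$ or on $H_1(A(\mathbb C),\Q)$ are taken for the form $\tr(xy)$. If one order contains another, the ratio of the discriminants is the square of the index.

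By Faltings \cite{Fa}, $V_\ell$ is semisimple, with commutant $\End_K(A)\otimes\Q_\ell$. By Bogomolov \cite{Bo}, $\Gamma_\ell$ is open in $G_\ell(\Q_\ell)$. By Serre \cite{Se2}, the Galois extension of $K$ with group $G_\ell/G_\ell^0$ is independent of $\ell$. Taking $\ell=2$ and $\ell=3$ shows that its degree divides $|\GL_n(\F_2)|\,|\GL_n(\F_3)|$.

Fix an integer $w=w(g)$ divisible by this last number and by the order of every root of unity of degree at most $n!$. If $\fq\nmid\ell$ is a prime of good reduction, then $\pi_\fq=\rho_\ell(\mathrm{Frob}_\fq)^w$ is a semisimple element of $G_\ell^0$. Moreover $\nu(\fq)$ is the number of distinct eigenvalues of $\Ad\pi_\fq$ on $\End(V_\ell)$.

\begin{lemma}\label{regular}
The number $m$ of distinct weights of a maximal torus of $G_\ell^0$ on $\End(V_\ell)$ is independent of $\ell$ and equals $\max\nu(\fq)$. A prime $\fq\nmid\ell$ of good reduction is regular if and only if the class function
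\[\Theta(\sigma)=\det\big(\tr\Ad\sigma^{w(i+j)}\big)_{0\leq i,j<m}\]
does not vanish at $\rho_\ell(\mathrm{Frob}_\fq)$.
\end{lemma}

\begin{proof}
For $\sigma\in G_\ell$, the operator $\Ad\sigma^w$ has at most $m$ distinct eigenvalues. By Vandermonde's formula, it has exactly $m$ if and only if $\Theta(\sigma)\neq0$. The function $\Theta$ is non-zero on a maximal torus, hence on a non-empty open subset of $\Gamma_\ell$. So $\nu(\fq)\leq m$ for all $\fq\nmid\ell$, with equality infinitely often by Chebotarev's theorem. All the assertions follow.
\end{proof}

Our only input from transcendence theory is the following.

\begin{theo}[Masser--W\"ustholz \cite{MW1,MW2}, Gaudron--R\'emond \cite{GR1,GR2}]\label{MW}
Let $B$ be an abelian variety over a number field $k$. There is an exponent $e$, depending only on $\dim B$, such that $\max(2,[k:\Q],h(B))^e$ bounds the absolute value of the discriminant of $\End_k(B)$. For every $B'$ that is $k$-isogenous to $B$, it also bounds the least degrees of $k$-isogenies $B\to B'$ and $B'\to B$.
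\end{theo}

For a finite extension $K'/K$, let $\cR_\ell(K')$ be the $\Z_\ell$-span of $\rho_\ell(\Gal(\overline K/K'))$. If $G_\ell$ is connected, this is an order in the commutant $R_\ell$ of $\End(A)\otimes\Q_\ell$, an algebra that does not depend on $K'$.

\begin{prop}\label{order}
Assume that the $G_\ell$ are connected. There is a positive integer
\[b(K')\leq\max(2,[K':\Q],h(A))^\kappa\]
that is divisible in $\Z_\ell$ by the discriminant of $\cR_\ell(K')$, for every $\ell$.
\end{prop}

\begin{proof}
Take a finite set of primes, and for each of them a maximal order $\cR'_\ell\supset\cR_\ell(K')$. The left $R_\ell$-module $R_\ell$ is a direct summand of $V_\ell^n$. Choose an $\cR'_\ell$-stable lattice $W_\ell$ in a complement. The lattices $\cR_\ell(K')\oplus W_\ell$ and $\cR'_\ell\oplus W_\ell$, completed by $T_\ell^n$ at the other primes, are the Tate modules of two varieties $B_1$ and $B_2$ that are $K'$-isogenous to $A^n$.

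Theorem \ref{MW} gives a $K'$-isogeny $B_2\to B_1$ whose degree $u$ satisfies a bound of the required form, independently of the chosen set of primes. The image of $T_\ell B_2$ is $\cR'_\ell$-stable and contains $uT_\ell B_1$, hence the vector $(u,0)$. Therefore $u\cR'_\ell\subset\cR_\ell(K')$.

The algebras $R_\ell$ and $\End(A)\otimes\Q_\ell$ have the same centre and opposite local invariants. So the discriminant of $\cR'_\ell$ divides $(n!\,\mathrm{disc}\End(A))^\kappa$, and Theorem \ref{MW} concludes.
\end{proof}

\section{Proof of Proposition \ref{propQ}}\label{secQ}

We use the argument of Faltings and Serre. The function $\Theta$ is a linear form in the entries of a representation of $\GL_{n,\Z}$ of rank at most $c$. Let $\mathcal B$ be the $\Z_2$-span of the image of $\Gamma_2$ in this representation. The homomorphism $\Gal(\overline K/K)\to(\mathcal B/2\mathcal B)^\times$ cuts out an extension $K_1/K$ of degree at most $c$, unramified outside $2$ and the bad primes.

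Consider a set of odd primes of good reduction whose Frobenius classes cover $\Gal(K_1/K)$. By Nakayama's lemma, their Frobenius elements span $\mathcal B$. Since $\Theta$ is not identically zero on $\Gamma_2$, one of these primes is regular.

Let $\mathfrak n$ be a squarefree ideal divisible by the bad primes and by the primes above $2$. Choose $a\in\cO_K$ of valuation $1$ at each prime dividing $\mathfrak n$. This is a condition modulo $\mathfrak n^2$, so we may take $|N_{K/\Q}a|\ll_K(N\mathfrak n)^2$. The field $K_2=K_1(\sqrt a)$ is ramified at every prime dividing $\mathfrak n$, and $\log|d_{K_2}|\ll_{g,K}\log N\mathfrak n$.

Every conjugacy class of $\Gal(K_2/K)$ contains the Frobenius of an unramified prime of norm at most $2|d_{K_2}|^{O(1)}$ \cite{LMO}. Under the generalized Riemann hypothesis the bound is $O(\log^2|d_{K_2}|)$ \cite{LO}. We thus obtain a regular prime not dividing $\mathfrak n$ and satisfying these bounds. Apply this first with the smallest possible $\mathfrak n$, and then again after adding to $\mathfrak n$ the primes above the residue characteristic just found.\qed

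\section{Some reductions}\label{secred}

From now on we treat two cases together: the general one, and the one where $A$ has property $(*)$. In the second case $M$ stands for $M_0$ throughout.

\subsection{Changing the field and the variety}

Let $Z$ be the centre of $\End(A_{\overline K})\otimes\Q$. It is a product of totally real or CM fields. Let $\cO_Z$ be its maximal order, and $E$ the compositum of the Galois closures of its factors.

Replacing $K$ by an extension of degree at most $c$ can only decrease $[K(H):K]$ and $[K^\ab(H):K^\ab]$. It keeps $M$ controlled, since a prime above a regular prime is regular. To prove our inequalities we may therefore assume that \emph{the $G_\ell$ are connected and $E\subset K$}. All endomorphisms of $A$ are then defined over $K$.

By Theorem \ref{MW}, the lattices $\cO_ZT_\ell$ define a variety linked to $A$ by a $K$-isogeny of controlled degree. Such an isogeny keeps $M$ controlled. It changes $|H|$ and $[K(A[N]):K]$ by controlled factors, and it does not enlarge $K(H)$. So we may also assume that $\cO_Z\subset\End(A)$.

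We then have $T_\ell=\bigoplus_{\lambda\mid\ell}T_\lambda$, where $\lambda$ runs over the maximal ideals of $\cO_Z$ above $\ell$. For a set $S$ of such ideals, let $T_S\subset V_S$ be the corresponding summands and $G_S$ the image of $G_\ell$ in $\GL(V_S)$. Put
\[s(S)=\dim G_S^\der,\qquad r(S)=\dim G_S-s(S).\]

Choose two regular primes of norm at most $Q(A/K)$ with distinct residue characteristics. If $\fq$ is one of them, the eigenvalues $\eta$ of $\Ad\pi_\fq$ become algebraic integers after multiplication by $N\fq^w$. Hence
\[\Delta(\fq)=\prod_{\eta\neq\eta'}N\fq^w(\eta-\eta')\]
is a non-zero controlled rational integer.

We fix a controlled integer $b\geq1$ divisible by $b(K)$, by the discriminants of $\End(A)$, $\cO_Z$ and $E$, and by the two numbers $\Delta(\fq)$. (In case $(*)$ the last two are omitted.) We also take $b$ divisible by $c_0!$, for a large enough $c_0=c_0(g)$. Thus the non-zero integers bounded in terms of $g$ that we meet below divide $b$, and the primes not dividing $b$ are large in terms of $g$.

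\subsection{Reduction to stable subgroups}

The next lemma is an argument of Harder--Narasimhan type. It replaces the inequality of \cite{LLZ} on the dimensions of fixers of subspaces. Since it is applied directly to finite groups, it loses no constant.

\begin{lemma}\label{stable}
Let $F/K$ be a Galois extension, and let $x>0$ and $N\geq1$. Among the subgroups $H\subset A[N]$, the maximum of $\varphi(H)=|H|/[F(H):F]^x$ is attained at a subgroup stable under $\Gamma$ and $\End(A)$.
\end{lemma}

\begin{proof}
Let $U_H\subset\Gal(F(A[N])/F)$ be the fixer of $H$. We have $U_{H+H'}=U_H\cap U_{H'}$, and $U_{H\cap H'}$ contains the set $U_HU_{H'}$. Hence $|U_{H+H'}|\,|U_{H\cap H'}|\geq|U_H|\,|U_{H'}|$, and
\[\varphi(H+H')\,\varphi(H\cap H')\geq\varphi(H)\,\varphi(H').\]
A sum of maximizers is thus a maximizer, so there is a largest one, $H$. It is stable under $\Gamma$ because $\varphi$ is $\Gamma$-invariant. It is stable under $\End(A)$ because the group $\End(A)H$ generates the same field.
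\end{proof}

\subsection{Reduction to standard subgroups}

\begin{defi}
Let $a=(a_\lambda)$ be a family of non-negative integers, almost all zero. The associated \emph{standard subgroup} is $H_a=\bigoplus_\ell\bigoplus_{\lambda\mid\ell}\ell^{-a_\lambda}T_\lambda/T_\lambda$. Put $\omega(a)=\omega(|H_a|)$ and $S_{\ell,j}=\{\lambda\mid\ell:\ a_\lambda\geq j\}$. For a function $e$ of $S$, put
\[\Pi_e(a)=\prod_\ell\prod_{j\geq1}\ell^{\,e(S_{\ell,j})}.\]
\end{defi}

For $e(S)=\dim V_S$ we have $\Pi_e(a)=|H_a|$.

\begin{lemma}\label{standard}
A finite subgroup $H$ stable under $\Gamma$ and $\End(A)$ contains a standard subgroup of controlled index.
\end{lemma}

\begin{proof}
The algebra $\End_{Z\otimes\Q_\ell}(V_\ell)$ is the tensor product of $R_\ell$ and $\End(A)\otimes\Q_\ell$ over their common centre. Its order $\cR_\ell(K)\cdot\End(A)$ therefore has discriminant dividing $b^\kappa$. So it contains $b^\kappa\mathcal E_\ell$, where $\mathcal E_\ell=\End_{\cO_Z\otimes\Z_\ell}(T_\ell)$.

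The group $\bigoplus_\ell b^\kappa\mathcal E_\ell H[\ell^\infty]$ lies between $b^\kappa H$ and $H$, so its index is controlled. Being stable under the $\mathcal E_\ell$, it has the form $\bigoplus_\lambda\lambda^{-m_\lambda}T_\lambda/T_\lambda$. Round each $m_\lambda$ down to a multiple of the ramification index of $\lambda$. This costs an index at most $b^n$, since the ramified primes divide $b$.
\end{proof}

\section{Preliminaries on Lie lattices}\label{seclie}

Fix a prime $\ell$, and normalize the valuation $v$ of $\overline\Q_\ell$ by $v(\ell)=1$. Let $\fg\subset R_\ell$ be the Lie algebra of $G_\ell$, and put
\[\fd=\fg^\der\cap\End(T_\ell).\]
By a \emph{Lie lattice} we mean a Lie $\Z_\ell$-subalgebra of $\fg\cap\End(T_\ell)$ whose $\Q_\ell$-span contains $\fg^\der$. The ring generated by a Lie lattice is spanned by the ordered monomials in a basis. By the Cayley--Hamilton theorem, the monomials of length at most $n^3$ suffice.

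Put $\pi=\pi_\fq$, where $\fq$ is one of our two regular primes, chosen not to divide $\ell$.

\begin{prop}\label{lie}
Let $t\geq v(b)$ be an integer and $\fL$ a Lie lattice stable under $\Ad\pi$. Suppose that $\fL$ and $\cO_Z$ generate an order of $R_\ell$ whose discriminant has valuation at most $t$. Then:
\begin{enumerate}
\item[(i)] $\ell^{\kappa t}\fd\subset\fL$;
\item[(ii)] $\ell^{\kappa t}\fd\subset[\fd,\fd]$;
\item[(iii)] for every $S$, the map $\fd\to\bigoplus_{\lambda\in S}\End(T_\lambda)$ has a minor of size $s(S)$ and of valuation at most $\kappa t$.
\end{enumerate}
\end{prop}

Note that there is no loss at all when $t=0$.

\begin{proof}
Let $\cO$ be the ring of integers of a finite extension of $\Q_\ell$ over which $Z$ splits and $\pi$ lies in a split maximal torus. We extend scalars to $\cO$ without changing notation; the three conclusions descend to $\Z_\ell$. Let $\Phi$ be the root system, and let $E_\alpha$ and $H_\alpha=[E_\alpha,E_{-\alpha}]$ come from a Chevalley basis of $\fg^\der$.

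For $\alpha\in\Phi\cup\{0\}$ put $\fL_\alpha=\fL\cap\fg_\alpha$, and let $\fL^\gr=\bigoplus\fL_\alpha$. This is again a Lie lattice. By Lemma \ref{regular}, the weight spaces of $\End(V_\ell)$ are the eigenspaces of $\Ad\pi$. Their projectors lie in $\Delta(\fq)^{-1}\cO[\Ad\pi]$, so $\ell^t\fL\subset\fL^\gr$.

It follows that the order $\cA$ generated by $\fL^\gr$ and $\cO_Z$ contains $\ell^{n^3t}$ times the order generated by $\fL$ and $\cO_Z$. Its discriminant thus has valuation at most $\kappa t$. Moreover, $\cA$ is the direct sum of its weight spaces.

For $\alpha\in\Phi$ write $\fL_\alpha=\cO x_\alpha E_\alpha$ and $f(\alpha)=v(x_\alpha)$, and put $f(0)=0$. We have
\begin{equation}\label{sub}
f(\beta+\beta')\leq f(\beta)+f(\beta')+t\qquad\text{if }\beta,\ \beta',\ \beta+\beta'\in\Phi\cup\{0\}.
\end{equation}
This is trivial if $\beta$ or $\beta'$ is zero. If all three are roots, it holds because the structure constants divide $6$. If $\beta'=-\beta$, it holds because the trace form is integral on $\fL$ and $\tr(E_\beta E_{-\beta})=\frac12\tr H_\beta^2$ is a positive integer at most $n^3$.

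Suppose that $\alpha\in\Phi\cup\{0\}$ is a sum $\beta_1+\dots+\beta_k$ of $k\geq1$ roots. Then $\alpha-\beta_i\in\Phi\cup\{0\}$ for some $i$: if $\alpha\neq0$, take $i$ with $(\alpha,\beta_i)>0$. By induction, \eqref{sub} gives
\begin{equation}\label{chain}
f(\alpha)\leq f(\beta_1)+\dots+f(\beta_k)+kt.
\end{equation}

Now fix $\alpha\in\Phi$. The weight spaces $\cA_\alpha$ and $\cA_{-\alpha}$ are non-zero, and the determinant of the trace pairing between them divides the discriminant of $\cA$. So there are monomials $x\in\cA_\alpha$ and $y\in\cA_{-\alpha}$ with $v(\tr xy)\leq\kappa t$. Each of them is the product of an element of $\cO_Z$ and of at most $n^3$ elements of the $\fL_\beta$. Let $\beta_i$ be the roots occurring in $x$, and $\beta'_j$ those occurring in $y$.

Decompose $V_\ell$ into irreducible $\fg$-modules. By Chevalley's theorem, each has a lattice that is stable under the $E_\beta$ and is the sum of its weight spaces. The elements of $\cO_Z$ and of $\fL_0$ act on these weight spaces by integral scalars. Computing the trace in these lattices gives
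\[\sum_if(\beta_i)+\sum_jf(\beta'_j)\leq v(\tr xy)\leq\kappa t.\]
With \eqref{chain}, we obtain $f(\alpha)+f(-\alpha)\leq\kappa t$.

We can therefore rescale $E_\alpha$ and $E_{-\alpha}$ by inverse scalars so that the resulting vectors $X_{\pm\alpha}$ both lie in $\ell^{-\kappa t}\fL$. Let $\mathfrak C$ be the $\cO$-span of the $X_\alpha$ and of the simple coroots. Then
\begin{equation}\label{C}
\ell^{\kappa t}\mathfrak C\subset\fL\cap\fd.
\end{equation}

Consider the $s(S)$ basis vectors of $\mathfrak C$ that belong to the simple factors acting non-trivially on $V_S$. Their Gram determinant for the trace form of $V_S$ is a non-zero integer bounded in terms of $g$. With \eqref{C} and the Cauchy--Binet formula, this proves (iii). Next take $V_S=V_\ell$. Since the trace form is integral on $\fd$, we deduce that $\ell^{\kappa t}\fd\subset\mathfrak C$. Now (i) follows from \eqref{C}, and (ii) follows from \eqref{C} and $2\mathfrak C\subset[\mathfrak C,\mathfrak C]$.
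\end{proof}

This is the only place where the regular primes are used. In case $(*)$ there is a substitute. Write $T_\ell=T'\oplus T''$ and $V_\ell=V'\oplus V''$, where $V''$ comes from the factors of CM type. Over $\overline\Q_\ell$, the algebra $R_\ell|_{V'}$ is a product $M_2^k$ of $k$ matrix algebras, and the determinant of $\rho_\ell$ in each factor is the cyclotomic character.

By Goursat's lemma (see \cite{Ri}), a proper Lie subalgebra of $\ssl_2^k$ either has a solvable projection to one factor, or projects to two factors as the graph of an inner automorphism. In both cases it fails to generate the algebra $M_2^k$. In particular, $\fg^\der$ is a form of $\ssl_2^k$. It acts trivially on $V''$, and we regard it as a subalgebra of $\End(V')$.

\begin{lemma}\label{liestar}
Suppose that $A$ has property $(*)$, and let $t\geq v(b)$ be an integer. Let $\fL\subset\fd$ be a Lie lattice that generates an order of $R_\ell|_{V'}$ whose discriminant has valuation at most $t$. Then the conclusions of Proposition \ref{lie} hold.
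\end{lemma}

\begin{proof}
Take $3k$ generic elements of $\ssl_2^k$. In the polynomial ring over $\Z$ in their coordinates, let $I$ be the ideal generated by the determinants of $3k$ Lie words of length at most $3k$. Let $P$ be any determinant, in $M_2^k$, of $4k$ monomials of length at most $n^3$. At a complex zero of $I$ the elements generate a proper Lie subalgebra, so $P$ vanishes there. By the Nullstellensatz, $cP^\kappa\in I$.

Extend scalars to a suitable $\cO$, and conjugate the order into $M_2(\cO)^k$. Specialize the generic elements to a basis of $\fL$. Some $P$ then has valuation at most $t$, while every element of $I$ is divisible by the determinant of $\fL$ in $\ssl_2(\cO)^k$. Hence \eqref{C} holds with $\mathfrak C=\ssl_2(\cO)^k$, and we conclude as before.
\end{proof}

We shall count Galois conjugates with the following lemma.

\begin{lemma}\label{count}
Let $\Lambda\to\bigoplus_{\lambda\mid\ell}\Lambda_\lambda$ be a map of free $\Z_\ell$-modules of finite rank. Suppose that for every $S$, its projection to $\bigoplus_{\lambda\in S}\Lambda_\lambda$ has a minor of size $e(S)$ and of valuation at most $t$. Then, for $k\geq0$, the image of $\ell^k\Lambda$ in $\bigoplus_\lambda\Lambda_\lambda/\ell^{a_\lambda}\Lambda_\lambda$ has order at least
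\[\ell^{-nt}\prod_{j>k}\ell^{\,e(S_{\ell,j})}.\]
\end{lemma}

\begin{proof}
Replacing $a_\lambda$ by $\max(a_\lambda-k,0)$, we may assume that $k=0$. Let $J$ be the image. Let $0=j_0<j_1<\cdots$ list $0$ and the values of the $a_\lambda$; there are at most $n$ steps. Put $S=S_{\ell,j_i}$. The group $\ell^{j_{i-1}}J/\ell^{j_i}J$ maps onto the image of $\ell^{j_{i-1}}\Lambda$ in $\bigoplus_{\lambda\in S}\Lambda_\lambda/\ell^{j_i}\Lambda_\lambda$. By the theory of elementary divisors, this image has order at least $\ell^{(j_i-j_{i-1})e(S)-t}$. Multiply these bounds.
\end{proof}

\section{Subextensions of $K(A_\tors)/K$}\label{secext}

Since $K(H_a)/K$ is Galois, we have
\begin{equation}\label{split}
[K(H_a):K]=[K(H_a)\cap K^\ab:K]\cdot[K^\ab(H_a):K^\ab].
\end{equation}
We bound the two factors in turn.

\subsection{The abelian part}

\begin{prop}\label{abelian}
One has $[K(H_a)\cap K^\ab:K]\geq M^{-\kappa}c^{-\omega(a)}\,\Pi_r(a)$.
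\end{prop}

\begin{proof}
Let $\delta:\Gal(K^\ab/K)\to\widehat\cO_Z^\times$ be the determinant over $Z$ of the action on the Tate modules. Its reduction in $J=\prod_\lambda(\cO_{Z,\lambda}/\ell^{a_\lambda})^\times$ factors through $\Gal(K(H_a)\cap K^\ab/K)$. It is enough to bound the image of this reduction from below.

The components of $\delta$ form a $Z$-rational compatible system of Hodge--Tate characters. They therefore come from an algebraic Hecke character (\cite[Ch.~III]{Se1}, \cite{Ri}). This means that for every id\`ele $y$ of $K$,
\[\delta(\mathrm{Art}\,y)=\epsilon(y)\Psi(y_f)^{-1}.\]
Here $\Psi:K^\times\to Z^\times$ is a homomorphism of $\Q$-tori, and $\epsilon$ is a homomorphism from the id\`eles to $Z^\times$ that has open kernel and extends $\Psi$. The matrix of $\Psi$ on characters consists of the Hodge--Tate weights of $\delta$, so its entries are at most $n$ in absolute value. The group $\Gal(\overline\Q/E)$ fixes the characters of $Z^\times$. Hence $\Psi=\psi\circ N_{K/E}$, where $\psi:E^\times\to Z^\times$ satisfies the same bound.

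On each factor of $Z$, the character $\delta\overline\delta$ is a power of the cyclotomic character. So on each factor, $\epsilon\overline\epsilon$ takes rational values and $\psi\overline\psi$ is a power of $N_{E/\Q}$.

By class field theory, the elements $u\in\widehat\cO_E^\times$ of the form $zN_{K/E}(y)$, with $z\in E^\times$, form a subgroup of index at most $[K:E]$. For such a $u$,
\[\psi(u)\,\delta(\mathrm{Art}\,y)=\psi(z)\epsilon(y)=:\zeta\in\cO_Z^\times.\]
The unit $\zeta\overline\zeta$ is rational and positive on each factor, so it equals $1$. By Kronecker's theorem, $\zeta$ is one of the at most $c$ roots of unity of $Z$. Up to a controlled factor, it thus suffices to bound the image of $\psi(\widehat\cO_E^\times)$ in $J$. This image is a product over $\ell$.

The centre of $G_S$ consists of elements of $Z\otimes\Q_\ell$, so the determinant over $Z$ maps $G_S$ onto a torus of dimension $r(S)$. On an open subgroup, $\delta$ takes its values in the image of $\psi$. Hence the $S$-component $\psi_S$ has rank at least $r(S)$. Its matrix on characters is bounded, and the discriminant of $E$ divides $b$. So its differential $\cO_E\otimes\Z_\ell\to\bigoplus_{\lambda\in S}\cO_{Z,\lambda}$ has a minor of size $r(S)$ and of valuation at most $\kappa v_\ell(b)$.

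Take $k=2$ if $\ell\mid b$, and $k=1$ otherwise. By Lemma \ref{count}, the image of $\exp(\ell^k\cO_E\otimes\Z_\ell)$ in $J$ has order at least
\[\ell^{-\kappa v_\ell(b)}\prod_{j>k}\ell^{\,r(S_{\ell,j})}.\]
If $\ell\mid b$, the missing terms $j\leq2$ are absorbed by the first factor.

If $\ell\nmid b$ and $S=S_{\ell,1}$ is not empty, we must recover the term $j=1$. Modulo $\ell$, the map $\psi_S$ is a homomorphism of tori over $\F_\ell$. Its kernel has codimension at least $r(S)$ and at most $c$ components. A torus of dimension $e$ over $\F_\ell$ has between $(\ell-1)^e$ and $(\ell+1)^e$ points. So the image on $\F_\ell$-points has order at least $\ell^{r(S)}/c$. Taking the product over $\ell$ finishes the proof.
\end{proof}

\subsection{The exceptional primes}

Let $\ell\nmid b$. The order $\cR_\ell(K)$ has unit discriminant. It is therefore equal to $R_\ell\cap\End(T_\ell)$, and its reduction $\overline\cR_\ell\subset\End(A[\ell])$ is semisimple, with centre $\cO_Z/\ell$. Let $\overline\Gamma_\ell$ be the reduction of $\Gamma_\ell$, and $\overline\Gamma_\ell^+$ the normal subgroup generated by its elements of order $\ell$. Since $\ell>n$, the quotient has order prime to $\ell$.

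\begin{lemma}\label{jordan}
There is a constant $c_1=c_1(g)\geq2$ with the following property. If every subgroup of $\overline\Gamma_\ell$ of index at most $c_1$ spans $\overline\cR_\ell$, then $\overline\Gamma_\ell^+$ and $\cO_Z$ generate the ring $\overline\cR_\ell$.
\end{lemma}

\begin{proof}
Work over $\overline\F_\ell$. By Clifford's theorem, $A[\ell]=\bigoplus U_i\otimes W_i$, where the $U_i$ are distinct irreducible $\overline\Gamma_\ell^+$-modules. The span of $\overline\Gamma_\ell^+$ is $\prod\End(U_i)$. A subgroup of $\overline\Gamma_\ell$ of index at most $n!$ preserves each summand and acts on it by tensor products of operators. Its image in $\prod\mathrm{PGL}(W_i)$ has order prime to $\ell$, and so does the inverse image of that group in $\prod\mathrm{SL}(W_i)$.

Jordan's theorem applies to groups of order prime to the characteristic. It yields a subgroup of $\overline\Gamma_\ell$, of index at most $c_1$, contained in $\prod\End(U_i)\otimes\mathcal C_i$ for some commutative algebras $\mathcal C_i\subset\End(W_i)$. By hypothesis, $\overline\cR_\ell$ lies between $\prod\End(U_i)$ and this algebra. It is therefore generated by $\prod\End(U_i)$ and its own centre.
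\end{proof}

Call a prime $\ell\nmid b$ \emph{exceptional} if the hypothesis of this lemma fails.

\begin{lemma}\label{exceptional}
The exceptional primes are finite in number, and their product is controlled.
\end{lemma}

\begin{proof}
Let $P$ be a product of $k$ distinct exceptional primes. There is an extension $K'/K$ of degree at most $c_1^k$ such that $\cR_\ell(K')\neq\cR_\ell(K)$ for all $\ell\mid P$. Hence $P$ divides $b(K')$, and $P\leq(c_1^kM)^\kappa$ by Proposition \ref{order}. Since $P\geq k!$, we have $c_1^{\kappa k}\leq cP^{1/2}$. So $P$ is controlled.
\end{proof}

Let $b_1$ be the product of $b$ and of the exceptional primes. Put $K'=K(A[b_1^2])$, an extension of controlled degree. Define $t_\ell=v_\ell(b_1b(K'))$ if $\ell\mid b_1$, and $t_\ell=0$ otherwise. By Proposition \ref{order}, the number $\prod_\ell\ell^{t_\ell}$ is controlled.

\subsection{The semisimple part}

The image of $\Gal(\overline K/K^\ab)$ in $\Gamma$ is the closure of the commutator subgroup. Let $C_\ell$ be the group of its elements whose components away from $\ell$ are trivial. It is a closed subgroup of $G_\ell^\der(\Q_\ell)$.

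For $k\geq1$ (and $k\geq2$ if $\ell=2$), the set $\exp(\ell^k\fd)$ is the group of all elements of $G_\ell^\der(\Q_\ell)$ congruent to $1$ modulo $\ell^k$. By successive approximation, it is contained in $C_\ell$ as soon as
\begin{equation}\label{approx}
\text{for all $j\geq k$ and $X\in\fd$, some element of $C_\ell$ is congruent to $1+\ell^jX$ modulo $\ell^{j+1}$.}
\end{equation}

\begin{lemma}\label{good}
Let $\ell\nmid b_1$. Then $\exp(\ell\fd)\subset C_\ell$, and Proposition \ref{lie}(iii) holds with $t=0$. For every $S$, the image of $C_\ell$ in $\GL(T_S/\ell T_S)$ has order at least $\ell^{s(S)}/c$.
\end{lemma}

\begin{proof}
We first show, as in Serre's proof of independence \cite{Se3}, that the reduction of $C_\ell$ contains $\overline\Gamma_\ell^+$. We use a theorem of Larsen and Pink \cite[Theorem 0.2]{LP}. A finite subgroup of $\GL_n$ in characteristic $p$ has normal subgroups $B_3\subset B_2\subset B_1$ such that $B_1$ has index at most $c$, the quotient $B_1/B_2$ is a product of simple groups of Lie type in characteristic $p$, the quotient $B_2/B_3$ is abelian of order prime to $p$, and $B_3$ is a $p$-group.

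For $\overline\Gamma_\ell$, which acts semisimply, $B_3$ is trivial. A simple quotient of $\overline\Gamma_\ell^+$ has order divisible by $\ell$, so it is non-abelian and of Lie type in characteristic $\ell$. In particular $\overline\Gamma_\ell^+$ is perfect. With finitely many exceptions, a simple group of Lie type determines its characteristic. Since $\ell$ is large, the same theorem shows that such a quotient is not a subquotient of $\GL_n(\Z_p)$ for any $p\neq\ell$.

Let $N_\ell\subset\Gamma_\ell$ consist of the elements of $\Gamma$ that are trivial away from $\ell$. The group $\Gamma_\ell/N_\ell$ is a subquotient of $\prod_{p\neq\ell}\GL_n(\Z_p)$. By the above, the reduction of $N_\ell$ contains $\overline\Gamma_\ell^+$. Taking commutators, so does the reduction of $C_\ell$.

Let $u\in\overline\Gamma_\ell$ have order $\ell$, and lift it to $\tilde u\in C_\ell$. Since $(u-1)^n=0$ and $\ell>2n$, the binomial formula gives
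\begin{equation}\label{power}
\tilde u^{\ell^j}\equiv1+\ell^j\log u\pmod{\ell^{j+1}}\qquad(j\geq1).
\end{equation}
So the span $\mathfrak s$ of these elements $\log u$ is contained in $\fd/\ell\fd$. It is stable under $\Ad\overline\Gamma_\ell$, hence under $\mathrm{ad}\log u=\log\Ad u$. Thus it is a Lie algebra, and its inverse image $\fL\subset\fd$ is a Lie lattice stable under $\Ad\Gamma_\ell$. By Lemma \ref{jordan} and Nakayama's lemma, $\fL$ and $\cO_Z$ generate $\cR_\ell(K)$. In the general case, Proposition \ref{lie} therefore applies with $t=0$.

In case $(*)$, Lemma \ref{jordan} shows that the two-dimensional constituents of $T'\otimes\overline\F_\ell$ remain irreducible under $\overline\Gamma_\ell^+$. If two distinct ones became isomorphic, they would differ by a character. This character would be quadratic, since the determinants agree. Its kernel would not span $\overline\cR_\ell$, whereas $\ell$ is not exceptional. Hence $\fL$ alone generates $\cR_\ell(K)|_{V'}$, and Lemma \ref{liestar} applies with $t=0$.

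In both cases we obtain (iii) and $\mathfrak s=\fd/\ell\fd$. Now \eqref{power} gives \eqref{approx} with $k=1$.

Finally, put $s=s(S)$. By (iii), there are elements $u_1,\dots,u_s$ of order $\ell$ whose logarithms are linearly independent on $T_S/\ell T_S$. The map $(x_i)\mapsto\prod_i\exp(x_i\log u_i)$ is polynomial of degree at most $ns$. Some $s$ of its matrix entries on $T_S/\ell T_S$ have non-zero Jacobian at the origin. Since $\ell$ is large, this Jacobian is non-zero at $\ell^s/2$ or more points of $\F_\ell^s$. By B\'ezout's theorem, a fibre contains at most $(ns)^s$ of these points. This proves the last assertion.
\end{proof}

\begin{lemma}\label{bad}
Let $\ell\mid b_1$. Then $\exp(\ell^{\kappa t_\ell}\fd)\subset C_\ell$, and Proposition \ref{lie}(iii) holds with $t=\kappa t_\ell$.
\end{lemma}

\begin{proof}
Since $t_\ell\geq1$, factors $\ell^\kappa$ are now harmless. The group $P=\rho_\ell(\Gal(\overline K/K'))$ is open and normal in $\Gamma_\ell$, and it is trivial modulo $\ell^2$. The $\Z_\ell$-span $\fL_1$ of $\log P$ is thus a lattice of $\fg$ stable under $\Ad\Gamma_\ell$.

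For $X\in\log P$, the operator $u=\Ad\exp X$ on $\fL_1$ is unipotent modulo $\ell$. So $(u-1)^{n^2}\fL_1\subset\ell\fL_1$, and the logarithmic series gives $[X,\fL_1]\subset\ell^{-n^2}\fL_1$. Put $\fL=\ell^{n^2+2}\fL_1$. Then $[\fL,\fL]\subset\ell^2\fL$. By Lazard's correspondence \cite[Ch.~9]{DDMS}, $\exp\fL$ is a uniform group, topologically generated by the exponentials of any basis of $\fL$. We can choose a basis inside $\ell^{n^2+2}\log P$. Hence $\exp\fL\subset P$.

For $X\in\log P$, the element $\exp X$ lies in $\Z_\ell[X/\ell^2]$, which is spanned by the $(X/\ell^2)^i$ with $i<n$. The ring generated by $\fL$ therefore contains $\ell^\kappa\cR_\ell(K')$. In the general case, Proposition \ref{lie} applies with $t=\kappa t_\ell$.

In case $(*)$, let $\tau(X)\in\Z_\ell$ be the common trace of $X\in\fL$ on the two-dimensional constituents of $V'$. The Lie lattice $\fL'=\{2X|_{V'}-\tau(X):X\in\fL\}$ generates the same ring as $2\fL|_{V'}$. So Lemma \ref{liestar} applies to it with $t=\kappa t_\ell$. Moreover $[\fL',\fL']\subset\fL$.

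In both cases we obtain (iii), and an integer $k$ with $2\leq k\leq\kappa t_\ell$ such that
\[\exp(\ell^k\fd)\subset\Gamma_\ell\qquad\text{and}\qquad\ell^k\fd\subset[\fd,\fd].\]

It remains to separate $\ell$ from the other primes. By Sylow theory, some pro-$\ell$ subgroup of $\Gamma$ maps onto $\exp(\ell^k\fd)$. For $p\neq\ell$, its image in $\GL_n(\Z_p)$ is a finite $\ell$-group. Such a group is monomial over $\overline\Q_p$, so its $n!$-th powers commute. Put $k'=k+2+v(n!)$. It follows that $C_\ell$ contains the commutator of any two elements of $\exp(\ell^{k'}\fd)$.

For $i,i'\geq k'$ and $X,Y\in\fd$, the commutator of $\exp(\ell^iX)$ and $\exp(\ell^{i'}Y)$ is congruent to $1+\ell^{i+i'}[X,Y]$ modulo $\ell^{i+i'+k+1}$. Since $\ell^k\fd\subset[\fd,\fd]$, products of such commutators give \eqref{approx} for all $j\geq2k'+k$.
\end{proof}

\begin{prop}\label{semisimple}
One has $[K^\ab(H_a):K^\ab]\geq M^{-\kappa}c^{-\omega(a)}\,\Pi_s(a)$.
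\end{prop}

\begin{proof}
This degree is at least the product, over the primes $\ell$ dividing $|H_a|$, of the orders of the images of $C_\ell$ in $\prod_{\lambda\mid\ell}\GL(T_\lambda/\ell^{a_\lambda}T_\lambda)$. For the values of $k$ considered above, the exponential is an isometry on each $\ell^k\End(T_\lambda)$. So Lemma \ref{count} bounds the image of $\exp(\ell^k\fd)$.

If $\ell\mid b_1$, Lemma \ref{bad} gives the lower bound $\ell^{-\kappa t_\ell}\prod_{j\geq1}\ell^{s(S_{\ell,j})}$. If $\ell\nmid b_1$, Lemma \ref{good} gives $\prod_{j\geq2}\ell^{s(S_{\ell,j})}$ for the image of $\exp(\ell\fd)$, and a further factor $\ell^{s(S_{\ell,1})}/c$ from the reduction modulo $\ell$. We conclude because $\prod\ell^{t_\ell}$ is controlled.
\end{proof}

\section{Proofs of the theorems}\label{secproof}

By \eqref{split} and Propositions \ref{abelian} and \ref{semisimple},
\begin{equation}\label{final}
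[K(H_a):K]\geq M^{-\kappa}c^{-\omega(a)}\prod_\ell\prod_{j\geq1}\ell^{\,\dim G_{S_{\ell,j}}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{division}]
Take $a_\lambda=v_\ell(N)$ for all $\lambda\mid\ell$ in \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a non-empty set of primes of $Z$ above $\ell$. The group $\ell^{-j}T_S/T_S$ has order $\ell^{j\dim V_S}$. Its field of definition has degree $O(\ell^{j\dim G_S})$ as $j\to\infty$, as one sees by taking logarithms. By the definition of $\gamma(A)$,
\[\dim V_S\leq\gamma(A)\dim G_S.\]
Also $\gamma(A)\leq g$ by Theorem \ref{masser}. So \eqref{final} gives
\[|H_a|\leq M^\kappa c^{\,\omega(a)}[K(H_a):K]^{\gamma(A)}.\]
By Lemma \ref{standard}, an inequality of the same form holds for every subgroup stable under $\Gamma$ and $\End(A)$. Lemma \ref{stable}, with $F=K$, $x=\gamma(A)$ and $N=|H|$, extends it to an arbitrary $H$. This is the first assertion.

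For $0<\eta\leq\frac12$ we have $c^{\,\omega(N)}\leq c(g,\eta)N^\eta$. Taking $H=A(L)_\tors$, we get
\[|H|^{1-\eta}\leq c(g,\eta)M^\kappa[L:K]^{\gamma(A)}.\]
The second assertion follows on choosing $\eta$ small in terms of $g$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
If $s(\{\lambda\})=0$, then $R_\ell$ is commutative on $V_\lambda$, and the corresponding factor of $A$ is of CM type. So $s(S)\geq1$ for every non-empty $S$, and $\gamma^\ab(A)=\max_{\ell,S}\dim V_S/s(S)\leq n$.

Repeat the preceding proof with $F=K^\ab$ and $x=\gamma^\ab(A)$, using Proposition \ref{semisimple} in place of \eqref{final}. This bounds every finite subgroup of $A(L)_\tors$, hence the whole group. When $G_\ell$ is connected, $\Gal(\overline K/K^\ab)$ acts through $G_\ell^\der$. The group $\ell^{-j}T_S/T_S$ is then defined over an extension of $K^\ab$ of degree $O(\ell^{js(S)})$, which shows that the exponent is optimal.
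\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
In case $(*)$, all the arguments from Section \ref{secred} onwards were carried out with $M=M_0$. It remains to identify the exponent. The Mumford--Tate conjecture is classical for varieties of CM type. For the other simple factors it follows from the description of $\fg^\der$ before Lemma \ref{liestar}, since $G_\ell$ is then as large as the endomorphisms and the polarization allow. It passes to products by a theorem of Commelin \cite{Co}. Hence $\gamma(A)=\alpha(A)$ by \cite{LLZ}, or by \cite{HR1} for a product of elliptic curves.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Bo} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris 290 (1980).
\bibitem{Br} F. Breuer, \emph{Torsion bounds for elliptic curves and Drinfeld modules}, arXiv:0810.3147.
\bibitem{CF} V. Cantoral-Farf\'an, \emph{Torsion for abelian varieties of type III}, arXiv:1711.04813.
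\bibitem{Co} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. 6 (2019).
\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge, 1999.
\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).
\bibitem{GR1} \'E. Gaudron, G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).
\bibitem{GR2} \'E. Gaudron, G. R\'emond, \emph{Nouveaux th\'eor\`emes d'isog\'enie}, M\'em. Soc. Math. Fr. 176 (2023).
\bibitem{HR1} M. Hindry, N. Ratazzi, \emph{Torsion dans un produit de courbes elliptiques}, arXiv:0804.3031.
\bibitem{HR2} M. Hindry, N. Ratazzi, \emph{Points de torsion sur les vari\'et\'es ab\'eliennes de type GSp}, J. Inst. Math. Jussieu 11 (2012).
\bibitem{HR3} M. Hindry, N. Ratazzi, \emph{Torsion pour les vari\'et\'es ab\'eliennes de type I et II}, arXiv:1505.05620.
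\bibitem{LMO} J. Lagarias, H. Montgomery, A. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979).
\bibitem{LO} J. Lagarias, A. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields, Academic Press, 1977.
\bibitem{LP} M. Larsen, R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011).
\bibitem{LLZ} S. Le Fourn, D. Lombardo, D. Zywina, \emph{Torsion bounds for a fixed abelian variety and varying number field}, arXiv:2208.02345.
\bibitem{Lo1} D. Lombardo, \emph{An explicit open image theorem for products of elliptic curves}, J. Number Theory 168 (2016).
\bibitem{Lo2} D. Lombardo, \emph{Galois representations attached to abelian varieties of CM type}, Bull. Soc. Math. France 145 (2017).
\bibitem{MW1} D. Masser, G. W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. 215 (1994).
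\bibitem{MW2} D. Masser, G. W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ. Math. IH\'ES 81 (1995).
\bibitem{Ri} K. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).
\bibitem{Se1} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.
\bibitem{Se2} J.-P. Serre, \emph{\OE uvres}, vol.~IV, nos.~133--138, Springer, 2000.
\bibitem{Se3} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013).
\bibitem{Wi} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. reine angew. Math. 553 (2002).
\bibitem{Zy} D. Zywina, \emph{An effective open image theorem for abelian varieties}, preprint, 2019.
\end{thebibliography}

\end{document}
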